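\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\leg}[2]{({#1}\!\mid\!{#2})}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\E}{E}

\begin{document}

\title[Norms of Fekete and Galois polynomials]{Norms of Fekete and Galois polynomials beyond fixed even exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"unther and Schmidt found the limit of the normalised $L^\alpha$ norm of the Fekete and Galois polynomials of length $n$ for each fixed even $\alpha>0$. We prove asymptotic formulas for all real $\alpha>-1/2$, which is the full range for Fekete polynomials, and allow $\alpha$ to grow with $n$. We show that almost all Galois polynomials have supremum norm at most $(\sqrt{2/\pi}+o(1))\sqrt{n\log n}$. This improves the classical bound $O(\sqrt n\log n)$ and is smaller than the supremum norm of a polynomial with random signs. We also prove that, for every even $\alpha\ge4$, the best possible exponent of $n$ in the error term of the G\"unther--Schmidt theorem for Galois polynomials is $-1/2$. The main new tool is square-root cancellation in two parameters for products of Gauss sums.
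\end{abstract}

\maketitle

\section{Introduction}

Write $e(x)=e^{2\pi ix}$. For nonzero $f\in\C[z]$ and real $\alpha\ne0$, put
\[
\norm{f}_\alpha=\bigg(\int_0^1\abs{f(e(x))}^\alpha\,dx\bigg)^{1/\alpha},
\]
with the value $0$ if the integral diverges. We call this the $L^\alpha$ norm even when $\alpha<1$. Its limiting cases are the Mahler measure $\norm f_0$ and the supremum norm $\norm f_\infty$. Erd\H{o}s, Littlewood, and Mahler asked how close such norms can be to $\norm f_2$ when the coefficients are restricted (see~\cite{Bor}), and two families from finite fields have long served as test cases. The \emph{Fekete polynomial} of an odd prime $p$ and the \emph{Galois polynomials} of length $n=2^\nu-1$ are
\[
f_p(z)=\sum_{j=1}^{p-1}\leg jp\,z^j\qquad\text{and}\qquad g_n(z)=\sum_{j=0}^{n-1}\psi(\theta^j)\,z^j.
\]
Here $\leg{\cdot}{p}$ denotes the Legendre symbol, $\theta$ generates $\F_{2^\nu}^*$, and $\psi\ne1$ is an additive character of $\F_{2^\nu}$. The coefficient sequences of Galois polynomials are the binary m-sequences.

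The $L^4$ norms of these families were found asymptotically by H{\o}holdt and Jensen~\cite{HJ} and by Jensen, Jensen, and H{\o}holdt~\cite{JJH}. G\"unther and Schmidt~\cite{GS} computed the limits of $\norm{f_p}_{2q}/\sqrt p$ and $\norm{g_n}_{2q}/\sqrt n$ for every fixed positive integer $q$. Klurman, Lamzouri, and Munsch~\cite{KLM} then treated Fekete polynomials for every fixed $\alpha\ge0$ by means of a random model. Their result was extended to shifted Fekete polynomials by Mossinghoff~\cite{Mos}, and to truncated and appended ones by Bober, Klurman, and Shala~\cite{BKS}. Large values of $f_p$ are studied in~\cite{CGPS} and~\cite{Igg}.

Much less is known for $\alpha=\infty$. Montgomery~\cite{Mon} proved that $\norm{f_p}_\infty/\sqrt p$ lies between constant multiples of $\log\log p$ and $\log p$. His upper bound carries over to give $\norm{g_n}_\infty=O(\sqrt n\log n)$, and a lower bound of order $\sqrt n\log\log n$ is due to Alrod, Litsyn, and Yudin~\cite{ALY}. We know of no earlier improvement of the order of this upper bound, even for one infinite sequence of Galois polynomials. Kasugai~\cite{Kas} recently obtained square-root bounds for partial sums of typical m-sequences, which concern the single point $z=1$.

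We strengthen the theorems of~\cite{GS} in three ways. We allow negative and growing exponents, we replace $\log n$ by $\sqrt{\log n}$ in the supremum bound for almost all Galois polynomials, and we find the true rate of convergence for Galois polynomials.

\section{Results}

Let $t$ be uniform on $[-\frac12,\frac12]$ and let $(X_m)_{m\in\Z}$ be identically distributed, all these variables being independent. Following~\cite{KLM}, put
\[
Z=\bigg|\sum_{m\in\Z}\sigma_m(t)X_m\bigg|,\qquad\text{where}\quad\sigma_m(t)=\frac{\sin\pi t}{\pi(t-m)},
\]
and let $\kappa(\alpha)=(\E Z^\alpha)^{1/\alpha}$ and $\kappa(0)=\exp(\E\log Z)$. We write $\kappa=\kappa_F$ if $X_m$ is uniform on $\{-1,1\}$, and $\kappa=\kappa_G$ if $X_m$ is uniform on the unit circle.

\begin{theorem}\label{thm:real}
Let $\e>0$. Let $f$ be a Fekete or a Galois polynomial of degree $n-1$, and let $\kappa$ be $\kappa_F$ or $\kappa_G$ accordingly. Then, as $n\to\infty$,
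\begin{equation}\label{eq:main}
\frac{\norm f_\alpha}{\sqrt n}=\bigg(1+\frac{o(1)}{1+\abs\alpha}\bigg)\kappa(\alpha)
\end{equation}
uniformly for $-\frac12+\e\le\alpha\le(\frac12-\e)\log n/\log\log n$. Moreover, $\kappa(\alpha)>0$ for $\alpha>-\frac12$, and $\kappa(\alpha)\sim\frac2\pi\log\alpha$ as $\alpha\to\infty$.
\end{theorem}

The error in~\eqref{eq:main} is small enough that both sides can be raised to the power $\alpha$. For fixed $q$, the numbers $\kappa(2q)^{2q}$ are the limits evaluated in~\cite{GS}. If $p\equiv1\pmod4$, then $f_p(1)=f_p'(1)=0$, so that $\norm{f_p}_\alpha=0$ for $\alpha\le-\frac12$. Hence $\norm{f_p}_\alpha/\sqrt p$ has a positive limit if and only if $\alpha>-\frac12$.

Theorem~\ref{thm:real} implies that $\norm{g_n}_\infty\ge(\frac2\pi-o(1))\sqrt n\log\log n$ for every Galois polynomial. Our principal result goes in the other direction. Proportions and means over Galois polynomials refer to a uniformly chosen pair $(\theta,\psi)$.

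\begin{theorem}\label{thm:sup}
Let $\e>0$. All but a proportion $O(1/\log n)$ of the Galois polynomials of length $n$ satisfy
\begin{equation}\label{eq:sup}
\norm{g_n}_\infty\le\sqrt{\tfrac2\pi\,n\log n}+O(\sqrt n\log\log n)
\end{equation}
and satisfy~\eqref{eq:main} uniformly for $-\frac12+\e\le\alpha\le(2-\e)\log n/\log\log n$.
\end{theorem}

A polynomial with $n$ independent random signs has supremum norm $(1+o(1))\sqrt{n\log n}$ with high probability~\cite{Hal}, and $\sqrt{2/\pi}<0.8$. Thus typical m-sequences have smaller peaks than random sequences. We expect the lower bound $\frac2\pi\sqrt n\log\log n$ to be the truth for almost all $g_n$, but we have not been able to prove this.

Next we consider the rate of convergence in~\cite{GS}. Put
\[
\Delta_q(g_n)=\big(\norm{g_n}_{2q}/\sqrt n\big)^{2q}-\kappa_G(2q)^{2q}.
\]
For the shifted Fekete polynomials $f_p^r(z)=\sum_{j=0}^{p-1}\leg{j+r}pz^j$, let $\varphi_q(R)$ be the limit of $(\norm{f_p^r}_{2q}/\sqrt p)^{2q}$ as $r/p\to R$, which was also evaluated in~\cite{GS}.

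\begin{theorem}\label{thm:error}
For each integer $q\ge2$ there are $c_q,C_q>0$ with the following properties.
\begin{enumerate}
\item[(i)] For all $n$ and $\theta$, the mean of $\Delta_q(g_n)^2$ over $\psi$ is at most $C_q/n$. For all $p$, the mean of $((\norm{f_p^r}_{2q}/\sqrt p)^{2q}-\varphi_q(r/p))^2$ over $0\le r<p$ is at most $C_q/p$.
\item[(ii)] If $n=2^\nu-1$ and $\nu$ is a sufficiently large prime, then the variance of $\Delta_q(g_n)$ is at least $c_q/n$.
\end{enumerate}
\end{theorem}

Every Galois polynomial has $\Delta_q(g_n)=O(n^{-1/2}(\log n)^{2q})$ by Proposition~\ref{pro:even}, so part~(ii) shows that the exponent $-\frac12$ is exact. We prove no analogue of~(ii) for Fekete polynomials.

Theorem~\ref{thm:sup} rests on an estimate for Gauss sums. Let $s=n+1$ be a power of two and let $\psi_s$ be the canonical additive character of $\F_s$. For a character $\chi$ of $\F_s^*$ and $a,b\in\Z^r$, put
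\[
U(\chi)=\frac1{\sqrt s}\sum_{x\in\F_s^*}\psi_s(x)\chi(x),\qquad
\lambda_{a,b}(\chi)=\frac1n\sum_\xi\prod_{i=1}^rU(\xi\chi^{a_i})\overline{U(\xi\chi^{b_i})}.
\]
Here and below, sums over $\xi$ or $\chi$ run over all characters of $\F_s^*$.

\begin{theorem}\label{thm:gauss}
If $a,b\in\{0,1,\dots,M\}^r$ and $b$ is not a permutation of $a$, then
\[
\bigg|\frac1n\sum_\chi\lambda_{a,b}(\chi)\bigg|\le\frac{4r^3M}n.
\]
\end{theorem}

The estimate of Katz used in~\cite{GS} and its extension to several parameters by Rojas-Le\'on~\cite{RL} save a factor $\sqrt n$. The saving $n$ is best possible, as the case $r=M=1$ shows.

Section~\ref{sec:even} is preparatory. Theorems~\ref{thm:real}, \ref{thm:gauss}, \ref{thm:sup}, and~\ref{thm:error} are proved, in this order, in Sections~\ref{sec:real} to~\ref{sec:error}.

\section{Calculation of even norms}\label{sec:even}

Let $f$ be a Fekete polynomial, in which case we put $n=s=p$, or a Galois polynomial, in which case $s=n+1$. Throughout, $L=\log n$, and $C$ denotes absolute constants. The numbers
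\[
u_m=f(e(m/n))/\sqrt s\qquad(m\in\Z)
\]
are normalised Gauss sums. They satisfy $u_{-m}=\overline{u_m}$, and $\abs{u_m}=1$ for $n\nmid m$, while $u_0$ equals $0$ or $-s^{-1/2}$, respectively. For a Galois polynomial,
\begin{equation}\label{eq:param}
u_m=e(\beta m/n)\,U(\chi^m),
\end{equation}
where $\chi(\theta)=e(1/n)$, and where $e(\beta/n)=\overline{\chi(c)}$ if $\psi(x)=\psi_s(cx)$. The pairs $(\theta,\psi)$ thus correspond bijectively to the pairs $(\chi,\beta)$ with $\chi$ of order $n$ and $\beta\in\Z/n\Z$.

As in~\cite{Mon} and~\cite{CGPS}, we interpolate at the $n$-th roots of unity. Put $w(y)=\frac\pi n(\cot\frac{\pi y}n-i)$ and $c_m(t)=\pi^{-1}\sin(\pi t)\,w(t-m)$. For $k\in\Z$ and $\abs t\le\frac12$, we obtain
\begin{equation}\label{eq:interp}
\frac{\abs{f(e((k+t)/n))}}{\sqrt s}=\abs{F(k,t)},\quad\text{where}\quad F(k,t)=\sum_{\abs m<n/2}c_m(t)\,u_{k+m}.
\end{equation}
In this sum $c_m(t)=\sigma_m(t)+O(1/n)$, and in particular $c_m(t)=O(1/(1+\abs m))$. Let $F_B$ be the part of the sum with $\abs m\le B$, and let $\langle\cdot\rangle$ denote the mean over $k\in\Z/n\Z$ and $\abs t\le\frac12$.

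\begin{proposition}\label{pro:even}
For integers $q\ge1$ and $2\le B<n/2$, we have, with absolute implied constants,
\[
\langle\abs{F_B}^{2q}\rangle=\big(\kappa(2q)+O(\sqrt{q/B})\big)^{2q}+O\big(n^{-1/2}(C\log B)^{2q}\big).
\]
\end{proposition}

\begin{proof}
Expanding the power gives
\begin{equation}\label{eq:expand}
\langle\abs{F_B}^{2q}\rangle=\sum_{a,b\in\{-B,\dots,B\}^q}h_n(a,b)\,\Lambda(a,b),
\end{equation}
where
\[
h_n(a,b)=\int_{-1/2}^{1/2}\prod_{i=1}^qc_{a_i}(t)\overline{c_{b_i}(t)}\,dt,\qquad
\Lambda(a,b)=\frac1n\sum_{k\in\Z/n\Z}\prod_{i=1}^qu_{k+a_i}\overline{u_{k+b_i}}.
\]
The bounds of Weil and Katz, as applied in the proofs of~\cite[Lemmas~4.1 and~5.1]{GS}, state that
\begin{equation}\label{eq:weil}
\Lambda(a,b)=J(a,b)+O(q/\sqrt n),\quad\text{where}\quad J(a,b)=\E\prod_{i=1}^qX_{a_i}\overline{X_{b_i}}.
\end{equation}
Since $\sum_{\abs m\le B}\abs{c_m(t)}=O(\log B)$, the error in~\eqref{eq:weil} contributes an admissible amount. The terms $J(a,b)$ contribute $\E\abs{\sum_{\abs m\le B}c_m(t)X_m}^{2q}$. The coefficient sequence here has $\ell^2$ distance $O(B^{-1/2})$ from $(\sigma_m(t))_{m\in\Z}$, so the inequalities of Khintchine and Minkowski complete the proof.
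\end{proof}

\section{Real exponents}\label{sec:real}

We first control the small values of $f$. The idea of bounding one of two derivatives from below comes from~\cite{KLM} (see also~\cite{BKS}). The arc around $z=1$ needs a separate argument.

\begin{lemma}\label{lem:neg}
For fixed $\alpha\in(-\frac12,0)$, the mean $\langle\abs F^\alpha\rangle$ is bounded as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $k$ and put $H(t)=\sum_{\abs m<n/2}u_{k+m}w(t-m)$ and $\Phi(t)=tH(t)$, so that $\abs{F(k,t)}\ge\frac2\pi\abs{\Phi(t)}$. The partial fraction expansion of the cotangent gives $H'(t)=-\sum_{m\in\Z}u_{k+m}(t-m)^{-2}$. Hence
\begin{equation}\label{eq:Phi}
\Phi(t)=u_k+\Phi'(0)\,t+\sum_{m\ne0}\frac{u_{k+m}\,t^2}{m(t-m)},
\end{equation}
and $\Phi''$ and $\Phi'''$ are bounded by an absolute constant for $\abs t\le\frac12$.

Suppose that $n\nmid k$. We have
\[
\Phi-t\Phi'+\tfrac12t^2(1-t)\Phi''=t^3\big(\tfrac12(1-t)H''-H'\big)=t^3\sum_{m\in\Z}\frac{(1-m)u_{k+m}}{(t-m)^3}.
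\]
For $0<t\le\frac12$, the term $m=0$ contributes a number of modulus $1$, and the other terms contribute at most $\frac18(\zeta(2)+\zeta(3)+\pi^2/2-4)<\frac12$. The case $t<0$ is symmetric. Therefore $\abs\Phi+\abs{\Phi'}+\abs{\Phi''}\ge\frac12$ for $\abs t\le\frac12$.

Divide $[-\frac12,\frac12]$ into a bounded number of sufficiently short intervals. If $\abs\Phi\le\eta\le\frac16$ somewhere in one of them, then $\operatorname{Re}(\omega\Phi^{(j)})\ge\frac1{12}$ throughout that interval, for some $j\in\{1,2\}$ and some $\omega$ of modulus $1$. It follows that the set on which $\abs\Phi\le\eta$ has measure $O(\sqrt\eta)$. Thus $\int\abs\Phi^\alpha\,dt$ is bounded uniformly in $k$ and $n$.

It remains to show that this integral is $O(n)$ for $k=0$. Now $\Phi(-t)=\overline{\Phi(t)}$, so $\Phi(t)=\Phi_1(t^2)+it\Phi_2(t^2)$ with real functions $\Phi_1,\Phi_2$. By~\eqref{eq:Phi},
\[
\Phi_1'(v)=-2\sum_{m\ge1}\frac{m^2\operatorname{Re}u_m}{(m^2-v)^2},\qquad
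\Phi_2'(v)=-2\sum_{m\ge1}\frac{m\operatorname{Im}u_m}{(m^2-v)^2}.
\]
We have $m^2-v\ge m^2(1-v)$, and one of $\abs{\operatorname{Re}u_1}$ and $\abs{\operatorname{Im}u_1}$ is at least $2^{-1/2}>\zeta(2)-1+\frac1{20}$. So one of $\abs{\Phi_1'}$ and $\abs{\Phi_2'}$ is at least $\frac1{10}$ throughout $[0,\frac14]$. Consequently there is $t_0\in[0,\frac12]$ with
\[
\abs{\Phi(t)}\ge\tfrac1{10}\abs t\,\abs{t^2-t_0^2}\ge\tfrac1{10}\abs t\,(\abs t-t_0)^2,
\]
and the range $\abs t\ge n^{-2/3}$ contributes $O(n^{1/3})$.

For $\abs t<n^{-2/3}$ and large $n$, we claim that $\abs{\Phi(t)}\ge t^2/10$, which finishes the proof. For Galois polynomials this holds because $\Phi_1(t^2)=-s^{-1/2}+O(t^2)$. For $p\equiv1\pmod4$ it holds because $u_1$ is real, so that $\abs{\Phi_1'}\ge\frac1{10}$, and $\Phi_1(0)=0$. For $3<p\equiv3\pmod4$, the integer $f_p'(1)=\sum_jj\leg jp$ is odd and divisible by $p$. Hence $\abs{\Phi'(0)}=2\pi p^{-3/2}\abs{f_p'(1)}\ge p^{-1/2}$, and the claim follows from $\Phi(t)=\Phi'(0)t+O(t^2)$.
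\end{proof}

For $\kappa_F$, the next lemma is contained in~\cite[Theorem~4]{BKS}.

\begin{lemma}\label{lem:kappa}
We have $\kappa(\alpha)\sim\frac2\pi\log\alpha$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
The terms with $\abs m\le\alpha$ contribute at most $\frac2\pi\log\alpha+O(1)$ to $Z$. The sum of the others has $L^\alpha$ norm $O(1)$ by Khintchine's inequality.

For the lower bound, fix $\delta\in(0,1)$ and put $B=\alpha/\log\alpha$. Consider the event that $\sin\pi t\ge1-\delta$, that $\sigma_m(t)\operatorname{Re}X_m\ge(1-\delta)\abs{\sigma_m(t)}$ for $\abs m\le B$, and that the remaining terms have a sum with nonnegative real part. Its probability is at least $e^{-O(B)}=e^{-o(\alpha)}$, and it implies $Z\ge(1-\delta)^2\frac2\pi\log B-O(1)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\alpha_n\to\infty$ with $\alpha_n\le L$. Suppose that, along a sequence of Fekete or Galois polynomials, $\langle\abs F^{2q}\rangle\sim\kappa(2q)^{2q}$ uniformly for positive integers $q$ with $2q\le\alpha_n+4$. Then $\kappa>0$ on $(-\frac12,\infty)$, and~\eqref{eq:main} holds uniformly for $-\frac12+\e\le\alpha\le\alpha_n$.
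\end{lemma}

\begin{proof}
Since $(s/n)^L\to1$, we may normalise by $\sqrt s$. The functions $\Psi_n(\alpha)=\log\langle\abs F^\alpha\rangle$ and $\Psi(\alpha)=\log\E Z^\alpha$ are convex. It suffices to treat bounded $\alpha$ and $\alpha\to\infty$ separately.

By Lemma~\ref{lem:kappa}, the law of $Z^2$ is determined by its moments, so $\abs F\to Z$ in distribution. With Lemma~\ref{lem:neg}, uniform integrability shows that $\Psi$ is finite on $(-\frac12,\infty)$ and that $\Psi_n\to\Psi$ there. The increasing functions $\norm f_\alpha/\sqrt s$ therefore converge, for $\alpha\ne0$, to the positive continuous function $\kappa(\alpha)$. By monotonicity they converge locally uniformly on all of $(-\frac12,\infty)$.

Now let $\alpha\to\infty$. By Lemma~\ref{lem:kappa}, the chords of $\Psi$ over $[\alpha/2,\alpha]$ and $[\alpha,2\alpha]$ both have slope $\log(\frac2\pi\log\alpha)+o(1)$, and so $\Psi'(\alpha)$ has the same form. Hence $\Psi$ is within $o(1)$ of an affine function on an interval $[2q,2q+4]$ containing $\alpha$. By hypothesis, $\Psi_n$ is within $o(1)$ of this function at $2q$, $2q+2$, and $2q+4$, and by convexity on the whole interval. Thus $\Psi_n(\alpha)=\Psi(\alpha)+o(1)$.
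\end{proof}

Proposition~\ref{pro:even} with $B=(n-1)/2$ gives the hypothesis of Lemma~\ref{lem:transfer} for $\alpha_n=(\frac12-\e)L/\log L$, because $\kappa(2q)\ge\kappa(2)=1$ and $(CL)^{2q}\le n^{1/2-\e+o(1)}$. This proves Theorem~\ref{thm:real}.

\section{Products of Gauss sums}\label{sec:gauss}

We now prove Theorem~\ref{thm:gauss}. Adding a constant to all entries of $a$ and $b$ does not change $\lambda_{a,b}$, and deleting a common entry changes it by at most $1/n$. Until the end of Lemma~\ref{lem:rank} we assume that $a$ and $b$ have no common entry. Put $j(a,b)=\sum_i(a_i-b_i)$. Call a character $\chi$ \emph{bad} if $\chi^{a_i}=\chi^{b_l}$ for some $i,l$, and \emph{good} otherwise.

We use cohomology with coefficients in $\overline{\mathbb Q}_3\cong\C$ and the standard properties of weights and perverse sheaves~\cite{Del},~\cite{BBD}. Characters that differ by composition with a norm map are identified. Let $T\subset\Gm^{2r}$ be the torus $x_1\cdots x_r=y_1\cdots y_r$ over $\F_2$, and let $\Lc$ be the Artin--Schreier sheaf of $\sum_i(x_i+y_i)$. Define $\mu\colon T\to\Gm$ by $\mu=\prod_ix_i^{a_i}y_i^{-b_i}$, and put
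\[
K=R\mu_!\Lc[2r-1].
\]
This complex has weights at most $2r-1$. If $\tau$ is its trace function on $\F_s^*$, then orthogonality of characters gives
\begin{equation}\label{eq:mellin}
\widehat\tau(\chi):=\sum_{y\in\F_s^*}\tau(y)\chi(y)=-s^r\lambda_{a,b}(\chi).
\end{equation}
So we need a bound of order $s^{r-1}$ for $\tau(1)$. The difficulty is that $K$ could have a constituent supported at $1$ that contributes $s^{r-1/2}$. We shall exclude this by a congruence.

Let $\Lc_\chi$ be the Kummer sheaf of $\chi$, and write $H^i(N,\chi)$ for the geometric cohomology group $H_c^i(\Gm,N\otimes\Lc_\chi)$. The groups $H^i(K,\chi)$ compute the stalk at $1$ of a hypergeometric sheaf of type $(r,r)$, and the following is part of~\cite[Theorem~8.4.2]{Kat90}.

\begin{lemma}\label{lem:katz}
Let $\chi$ be a good character of $\F_s^*$. Then $H^i(K,\chi)=0$ for $i\ne0$ and $\dim H^0(K,\chi)=r-1$. If also $\chi^{j(a,b)}\ne1$, then the Frobenius eigenvalues on $H^0(K,\chi)$ have modulus $s^{r-1/2}$.
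\end{lemma}

Indeed, the hypergeometric sheaf is a middle extension of rank $r$ and weight $2r-1$, and inertia at $1$ acts by tame pseudoreflections with determinant $\chi^{\pm j(a,b)}$. If this character is nontrivial, the action is semisimple, so the stalk is pure by~\cite[1.8.4]{Del}.

\begin{lemma}\label{lem:cong}
If $\chi$ is a good character of $\F_s^*$ of prime order $\ell$, then the Frobenius eigenvalues on $H^0(K,\chi)$ are algebraic integers congruent to $1$ modulo every prime above $\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:katz}, the eigenvalues are the reciprocal roots of the $L$-function of $\Lc\otimes\mu^*\Lc_\chi$ on $T/\F_s$, which is a polynomial of degree $r-1$. Its Euler product has coefficients in $\Z[\zeta_\ell]$ and is congruent modulo $1-\zeta_\ell$ to that for the trivial character. For the trivial character, the exponential sum over $\F_Q$ equals
\[
\frac{(Q-2)Q^r+1}{Q-1}=Q^r-(1+Q+\dots+Q^{r-1}),
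\]
so the $L$-function is $(1-s^rz)^{-1}\prod_{i=0}^{r-1}(1-s^iz)$. As $s\equiv1\pmod\ell$, this is congruent to $(1-z)^{r-1}$.
\end{proof}

We combine this with the solution of the support problem by Corrales-Rodrig\'a\~nez and Schoof~\cite[Theorem~1]{CS}.

\begin{lemma}\label{lem:support}
Let $x$ and $\gamma$ be nonzero elements of a number field. Suppose that, for all but finitely many primes $\mathfrak p$ and all $h\ge1$, the congruence $x^h\equiv1\pmod{\mathfrak p}$ implies $\gamma^h\equiv1\pmod{\mathfrak p}$. Then $\gamma$ is an integral power of $x$.
\end{lemma}

Over $\overline\F_2$, an irreducible perverse sheaf $N$ on $\Gm$ is either punctual or of the form $\mathcal F[1]$ for a middle extension $\mathcal F$. We call it \emph{Kummer} if $\mathcal F$ is a Kummer sheaf. We recall two facts from~\cite[\S8.5]{Kat90}.
\begin{itemize}
\item If $N$ is not Kummer, then $H^i(N,\chi)=0$ for $i\ne0$, and $\dim H^0(N,\chi)$ is the Euler characteristic of $N$, which is positive.
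\item If $N$ is Kummer, then all $H^i(N,\chi)$ vanish unless $N\cong\Lc_{\overline\chi}[1]$, in which case exactly $H^0$ and $H^1$ are nonzero.
\end{itemize}
Let $P_i$ be the $i$-th perverse cohomology sheaf of $K$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(i)] For $i\ne0$, every geometric constituent of $P_i$ is $\Lc_{\overline\chi}[1]$ for a bad $\chi$. The Euler characteristic of $P_0$ is $r-1$.
\item[(ii)] For all but finitely many $\chi$, the Frobenius eigenvalues on $H^0(K,\chi)$ are those on the groups $H^0(N,\chi)$, where $N$ runs over the non-Kummer constituents of $P_0$.
\item[(iii)] If $P_0$ has, over $\F_s$, a constituent supported at $y\in\F_s^*$ with Frobenius eigenvalue $\gamma$, then $\abs\gamma\le s^{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Perverse sheaves have cohomology only in degrees $0$ and $1$, so there are exact sequences
\[
0\to H^1(P_{i-1},\chi)\to H^i(K,\chi)\to H^0(P_i,\chi)\to0.
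\]
Hence $H^0(P_i,\chi)=0$ for $i\ne0$ and good $\chi$. If a composition series of $P_i$ had a factor that is non-Kummer or isomorphic to $\Lc_{\overline\chi}[1]$, then the first such factor would give a nonzero subspace of $H^0(P_i,\chi)$. Since Frobenius permutes the Kummer constituents, they all come from characters of finite order. Together with Lemma~\ref{lem:katz}, this proves~(i). Part~(ii) holds whenever $\Lc_{\overline\chi}[1]$ occurs in no $P_i$.

For~(iii), let $\ell$ be a sufficiently large prime and suppose that $s^h\equiv1\pmod\ell$. Take $\chi$ of order $\ell$ on $\F_{s^h}^*$. Then $\chi(y)=1$, so $\gamma^h$ is an eigenvalue on $H^0(K,\chi)$ by~(ii). Lemmas~\ref{lem:cong} and~\ref{lem:support} show that $\gamma$ is an integral power of $s$. The weight bound $\abs\gamma\le s^{r-1/2}$ therefore improves to $\abs\gamma\le s^{r-1}$.
\end{proof}

The last ingredient is a rank bound. The specialisation argument in its proof is of the kind used by Fu~\cite{Fu} and by Wan and Zhang~\cite{WZ}.

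\begin{lemma}\label{lem:rank}
Suppose that the entries of $a$ and $b$ lie in $[0,M]$, include $0$, and have greatest common divisor $1$. Then $P_0$ has generic rank at most $r^2M$.
\end{lemma}

\begin{proof}
The kernel of $\mu$ is a torus $T'$ of dimension $D=2r-2$. The generic rank of $P_0$ is $\dim H_c^D(cT',\Lc)$ for a general coset $cT'$ in $T$. The case $r=1$ is trivial, so let $r\ge2$.

The inclusion $\iota\colon T'\to\mathbb A^{2r}$ is affine. Hence $\iota_!\overline{\mathbb Q}_3[D]$ is perverse, and so is its Fourier transform $\mathcal P$. The stalk of $\mathcal H^{-2r}(\mathcal P)$ at $c$ is $H_c^D(cT',\Lc)$. By perversity, this sheaf has no sections supported on a proper closed subset, so its stalks have dimension at most its generic rank.

That rank is the absolute value of the Euler characteristic of the Artin--Schreier sheaf of a general linear form on $T'$. Adolphson and Sperber~\cite[Theorem~1.8]{AS} bound this, without any nondegeneracy assumption, by $D!$ times the volume of the Newton polytope. Here the polytope is the convex hull of $0$ and the $2r$ coordinate characters of $T'$. These characters generate the character lattice, so the normalised volume is the degree of the closure of the corresponding complex torus in $\mathbb P^{2r}$. This torus has codimension two and is defined by equations of degrees $r$ and at most $rM$. B\'ezout's theorem gives the result.
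\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
First let $a,b$ be as in Lemma~\ref{lem:rank}. The function $\tau$ is a signed sum of the trace functions of the constituents of the $P_i$ over $\F_s$. Those that are not geometrically irreducible are induced from a proper extension and contribute zero. Write $\tau=\tau_1+\tau_2+\tau_3$, where $\tau_1$ comes from the non-Kummer constituents, $\tau_2$ from the Kummer constituents with good characters, and $\tau_3$ from those with bad characters.

Only $P_0$ contributes to $\tau_1$ and $\tau_2$. Its nonpunctual constituents have stalks of weight at most $2r-2$ and total rank at most $r^2M$, and it has at most $r-1$ punctual constituents. Lemma~\ref{lem:structure} therefore gives
\[
\abs{\tau_1(y)+\tau_2(y)}\le(r^2M+r-1)s^{r-1}.
\]
There are at most $r^2M$ bad characters. For each of them, $\widehat\tau_2(\chi)=0$ and $\abs{\widehat\tau_1(\chi)}\le(r-1)s^{r-1/2}$, while $\abs{\widehat\tau(\chi)}\le s^r$ by~\eqref{eq:mellin}. Hence $\abs{\widehat\tau_3(\chi)}\le rs^r$, and Fourier inversion gives $\abs{\tau_3(y)}\le r^3Ms^r/n$. Altogether,
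\begin{equation}\label{eq:tau}
\abs{\tau(y)}\le3r^3Ms^r/n\qquad\text{for all $y\in\F_s^*$}.
\end{equation}

In general, we delete common entries, which changes $\sum_\chi\lambda_{a,b}(\chi)$ by at most $r$, and translate so that the least entry is $0$. Let $h$ be the greatest common divisor of the entries, and let $\tau$ belong to $(a/h,b/h)$. By~\eqref{eq:mellin} and~\eqref{eq:tau}, with $r$ now denoting the reduced length,
\[
\bigg|\sum_\chi\lambda_{a/h,b/h}(\chi^h)\bigg|=\frac n{s^r}\bigg|\sum_{y^h=1}\tau(y)\bigg|\le h\cdot3r^3\frac Mh=3r^3M.\qedhere
\]
\end{proof}

\section{The supremum norm}\label{sec:sup}

In this section $n$ is large and $\E$ is the mean over Galois polynomials. We estimate the sums
\[
S_M(k)=\sum_{m=1}^Mu_{k+m}
\]
by taking high moments and shifting the interval, a method that goes back to Davenport and Erd\H{o}s~\cite{DE}. Put $r(M)=\lceil L/\log(M/L)\rceil$.

\begin{lemma}\label{lem:moment}
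For $L^7\le M<n$ and $r\ge r(M)$, we have
\[
\E\sum_{k\in\Z/n\Z}\abs{S_M(k)/M}^{2r}\le L^4.
\]
\end{lemma}

\begin{proof}
As $\abs{S_M(k)}\le M$, we may take $r=r(M)\le L$. By~\eqref{eq:param} and positivity,
\[
\E\sum_k\abs{S_M(k)}^{2r}\le\frac1{n\phi(n)}\sum_{\beta\in\Z/n\Z}\sum_{\xi,\chi}\bigg|\sum_{m=1}^Me(\beta m/n)U(\xi\chi^m)\bigg|^{2r},
\]
where $\phi$ is Euler's function. The right side equals $\frac n{\phi(n)}\sum_{a,b}\sum_\chi\lambda_{a,b}(\chi)$, where $(a,b)$ runs over the pairs in $\{1,\dots,M\}^r$ with $n\mid j(a,b)$. There are at most $M^{2r-1}$ such pairs, and in at most $r!\,M^r$ of them $b$ is a permutation of $a$. By Theorem~\ref{thm:gauss}, the mean in the lemma is at most
\[
\frac n{\phi(n)}\big(n(r/M)^r+4r^3\big).
\]
Now use $(r/M)^r\le(L/M)^r\le1/n$ and $n/\phi(n)=O(\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Put $\delta_M=\max_k\abs{S_M(k)}/M\le1$. For $m\ne0$ we have $c_m(t)=-\sin(\pi t)/(\pi m)+O(m^{-2}+n^{-1})$, so partial summation in~\eqref{eq:interp} gives
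\begin{equation}\label{eq:abel}
\frac{\norm{g_n}_\infty}{\sqrt s}\le\frac2\pi\sum_{M<n/2}\frac{\delta_M}M+O(1).
\end{equation}
The terms with $M\le L^7$ contribute $O(\log L)$.

Let $M>L^7$ and $r=r(M)$. Since $\abs{S_M(k+1)-S_M(k)}\le2$, at least $\delta_MM/(4r)$ values of $k$ satisfy $\abs{S_M(k)}\ge(1-\frac1{2r})\delta_MM$. Lemma~\ref{lem:moment} then gives
\[
\E\delta_M^{2r+1}\le16L^5/M.
\]
So $\delta_M$ exceeds $\eta_M=(L^7/M)^{1/(2r+1)}$ with probability at most $16/L^2$, and $\sum_M\max(0,\delta_M-\eta_M)/M$ has mean $O(1/L)$. Outside a set of probability $O(1/L)$, we may therefore replace $\delta_M$ by $\eta_M$ in these terms of~\eqref{eq:abel}.

With $v=\log(M/L^7)$ we have $2r+1\le2L/v+3$, and hence
\[
\sum_{L^7<M<n/2}\frac{\eta_M}M\le1+\int_0^\infty\exp\bigg(\!-\frac{v^2}{2L+3v}\bigg)dv\le\sqrt{\frac{\pi L}2}+4.
\]
For the last step, substitute $y^2=v^2/(2L+3v)$, integrate by parts, and use $v\le\sqrt{2L}\,y+3y^2$. This proves~\eqref{eq:sup}.

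For the second assertion, assume $\e<1$ and take $B=\lceil L^{1+60/\e}\rceil$ and $r=r(B)$. For $\abs m\ge B$, consecutive coefficients $c_m(t)$ differ by $O(m^{-2})$. Partial summation thus gives weights $w_M\ge0$, independent of $k$ and $g_n$ and with sum $O(L)$, such that
\[
\sup_t\abs{F(k,t)-F_B(k,t)}\le\sum_{B\le M<n/2}w_M\frac{\abs{S_M(k)}+\abs{S_M(k-M-1)}}M.
\]
Call $k$ \emph{exceptional} if the left side exceeds $L^{-2}$. By Lemma~\ref{lem:moment} and Minkowski's inequality, the mean number of exceptional $k$ is at most $(CL^3)^{2r}L^4=n^{\e/10+o(1)}$. Outside a set of probability $O(1/L)$, there are consequently at most $n^{\e/4}$ exceptional $k$, and~\eqref{eq:sup} holds.

Fix such a polynomial and let $2q\le(2-\e)L/\log L+4$. Both $F$ and $F_B$ are $O(\sqrt L)$, so the exceptional $k$ contribute at most
\[
n^{\e/4-1}(CL)^q\le n^{-\e/4+o(1)}
\]
to each of $\langle\abs F^{2q}\rangle$ and $\langle\abs{F_B}^{2q}\rangle$. On the remaining set, the $L^{2q}$ norms of $F$ and $F_B$ differ by at most $L^{-2}=o(1/q)$. Since $(C\log B)^{2q}=n^{o(1)}$, Proposition~\ref{pro:even} gives $\langle\abs{F_B}^{2q}\rangle\sim\kappa(2q)^{2q}\ge1$. The same then holds for $F$, and Lemma~\ref{lem:transfer} completes the proof.
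\end{proof}

\section{The error term}\label{sec:error}

Here $q\ge2$ is fixed and implied constants may depend on it. Let $W$ be the $2q$-fold convolution of the sequence $1/(1+\abs m)$ on $\Z$. By Young's inequality $W\in\ell^2(\Z)$, and
\begin{equation}\label{eq:W}
\sum_{j(a,b)=j}\abs{h_n(a,b)}=O(W(j)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:error}(i)]
Formulas~\eqref{eq:interp} and~\eqref{eq:expand} hold for every polynomial of degree less than $n$. Passing from $f_p$ to $f_p^r$ multiplies $u_m$ by $e(\beta m/n)$ with $\beta=-r$. In both cases, therefore, \eqref{eq:weil} gives
\[
\Lambda(a,b)=e(\beta j(a,b)/n)\big(J(a,b)+R(a,b)\big),
\]
where $R(a,b)=O(n^{-1/2})$ does not depend on $\beta$. Insert this into~\eqref{eq:expand} with $B=(n-1)/2$. Each residue class modulo $n$ contains at most $2q$ values of $j(a,b)$. By Parseval's identity and~\eqref{eq:W}, the contribution of $R$ has mean square $O(1/n)$.

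As in Proposition~\ref{pro:even}, the contribution of $J$ is
\[
\E\bigg|\sum_{m\in\Z}\sigma_m(t)e(\beta m/n)X_m\bigg|^{2q}+O(n^{-1/2}).
\]
The expectation is $\kappa_G(2q)^{2q}$ in the Galois case and, by~\cite{Mos}, it is $\varphi_q(r/p)$ in the Fekete case. Finally, $(s/n)^q=1+O(1/n)$.
\end{proof}

For the lower bound, we show that a positive proportion of characters make any finitely many of the $\lambda_{a,b}$ nearly extremal. Let $\rho(a,b)$ be the length of $a$ after the entries common to $a$ and $b$ have been deleted in pairs.

\begin{lemma}\label{lem:identity}
Let $\mathcal S$ be a finite set of pairs $(a,b)$ with $j(a,b)\ne0$, and let $\delta>0$. There is $c>0$ such that, for all large $s$, at least $cn$ characters $\chi$ of $\F_s^*$ satisfy
\[
\big|\sqrt s\,\lambda_{a,b}(\chi)-(1-\rho(a,b))\big|<\delta\qquad\text{for all $(a,b)\in\mathcal S$}.
\]
\end{lemma}

\begin{proof}
We may delete common entries, so that $a$ has length $r=\rho(a,b)$. Let $N_{a,b}$ be the direct sum of the constituents of $P_0$ over $\F_2$ that have no geometric Kummer constituent, twisted so that Frobenius is multiplied by $2^{1/2-r}$. By Lemmas~\ref{lem:katz} and~\ref{lem:structure}, for all but finitely many $\chi$ the space $H^0(N_{a,b},\chi)$ has dimension $r-1$, is pure of weight $0$, and has Frobenius trace $-\sqrt s\,\lambda_{a,b}(\chi)$. Each constituent is pure, and its $H^0$ is nonzero and pure of the same weight for all but finitely many $\chi$. Hence $N=\bigoplus_{\mathcal S}N_{a,b}$ is semisimple and pure of weight $0$.

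We apply the theory of Katz~\cite{Kat12}. Under convolution, $N$ generates a Tannakian category. It has arithmetic and geometric groups $G_{\rm arith}$ and $G_{\rm geom}$, the second being normal in the first. For all but finitely many $\chi$, the functor $H^0(\cdot,\chi)$ is a fibre functor, and Frobenius defines a conjugacy class in a maximal compact subgroup of $G_{\rm arith}$. If the two groups are equal, these classes become equidistributed for Haar measure as $s\to\infty$~\cite[Theorem~7.2]{Kat12}. A positive proportion of them then lie close to the identity, where the trace on $N_{a,b}$ is $r-1$. So it suffices to show that the groups are equal.

An irreducible representation of $G_{\rm arith}/G_{\rm geom}$ is an object supported at $1$ with a single Frobenius eigenvalue $\gamma$, of modulus $1$. It occurs in a tensor product of, say, $l$ copies of $N$ and its dual. Let $\ell$ be a large prime, let $2^h\equiv1\pmod\ell$, and take $\chi$ of order $\ell$ on $\F_{2^h}^*$. Then $\gamma^h$ is a product of $l$ numbers $(2^{h(1/2-r)}\omega)^{\pm1}$, each $\omega$ being an eigenvalue as in Lemma~\ref{lem:cong}. Thus $(2^{l/2}\gamma)^h\equiv1$ modulo every prime above $\ell$. By Lemma~\ref{lem:support}, $2^{l/2}\gamma$ is a power of $2$. Hence $\gamma$ is positive, so $\gamma=1$ and the representation is trivial.
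\end{proof}

Let $h(a,b)=\lim_nh_n(a,b)=\int_{-1/2}^{1/2}\prod_i\sigma_{a_i}(t)\sigma_{b_i}(t)\,dt$ and put
\[
A_j=\sum_{\substack{a,b\in\Z^q\\j(a,b)=j}}h(a,b)\,(1-\rho(a,b)).
\]
This series converges absolutely, with absolute sum $O(W(j))$.

\begin{lemma}\label{lem:nonzero}
There is $j\ne0$ with $A_j\ne0$.
\end{lemma}

\begin{proof}
We show that $A(y)=\sum_jA_je(jy)\in L^2(0,1)$ is not constant. If $m$ occurs $\mu_m$ times in $a$ and $\mu_m'$ times in $b$, then $1-\rho(a,b)=1-q+\sum_m\min(\mu_m,\mu_m')$. Moreover,
\[
\min(\mu,\mu')=\sum_{i,l\ge1}\gamma_{i,l}\binom\mu i\binom{\mu'}l,\qquad\gamma_{i,l}=(-1)^{i+l}\binom{i+l-2}{i-1},
\]
since both sides have generating function $XY/((1-X)(1-Y)(1-XY))$.

Put $z_m=\sigma_m(t)e(my)$ and $\omega_B=\sum_{\abs m\le B}z_m$. Restricting all entries of $a$ and $b$ to $[-B,B]$ replaces $A(y)$ by
\[
\int_{-1/2}^{1/2}\bigg((1-q)\abs{\omega_B}^{2q}+\sum_{i,l=1}^q\gamma_{i,l}\binom qi\binom ql\omega_B^{q-i}\,\overline{\omega}_B^{\,q-l}\sum_{\abs m\le B}z_m^i\overline z_m^{\,l}\bigg)dt,
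\]
and this tends to $A$ in $L^2$ because $W\in\ell^2$. Fix $y\in(0,1)$ and put $x=y-\frac12$. The sums $\omega_B$ are the partial sums of the Fourier series in $y$ of $\omega=e(tx)$, and they converge to $\omega$ boundedly in $t$. Since
\[
\frac{z_m}\omega=\frac{\sin\pi(t-m)}{\pi(t-m)}\,e((m-t)x),
\]
we obtain, for almost all $y$,
\[
A(y)=1-q+\sum_{i,l=1}^q\gamma_{i,l}\binom qi\binom ql\,\mathcal B_{i+l}\big((i-l)x\big).
\]
Here $\mathcal B_d$ is the Fourier transform of $(\sin(\pi t)/(\pi t))^d$, which is the even spline
\[
\mathcal B_d(x)=\frac1{(d-1)!}\sum_{k=0}^d(-1)^k\binom dk\max(0,x+d/2-k)^{d-1}.
\]
For small $x>0$, every term of $A(y)$ is a polynomial in $x$. The terms with $i=l$ are constant. The two terms with $\{i,l\}=\{q-1,q\}$ are equal and have degree exactly $2q-2$, because $\sum_{k<q}(-1)^k\binom{2q-1}k=(-1)^{q-1}\binom{2q-2}{q-1}$. All other terms have smaller degree. Hence $A$ is not constant.
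\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}(ii)]
Fix $j$ as in Lemma~\ref{lem:nonzero} and let $\chi$ have order $n$. By~\eqref{eq:param} and~\eqref{eq:expand}, the $j$-th Fourier coefficient of $\norm{g_n}_{2q}^{2q}/s^q$, as a function of $\beta$, is
\[
D(\chi)=\sum_{j(a,b)\equiv j\ (\mathrm{mod}\ n)}h_n(a,b)\,\lambda_{a,b}(\chi).
\]
For large $n$, every term has $\sqrt s\,\lambda_{a,b}(\chi)=O(1)$ by~\eqref{eq:weil}. By~\eqref{eq:W}, the terms with $j(a,b)\ne j$ contribute $o(s^{-1/2})$. In the other terms, $h_n(a,b)$ tends to $h(a,b)$ and is dominated by a summable function independent of $n$. We can therefore choose $\mathcal S$ and $\delta$ so that, for large $n$, each character of order $n$ supplied by Lemma~\ref{lem:identity} satisfies $\sqrt s\,\abs{D(\chi)}\ge\abs{A_j}/2$.

If $\nu$ is prime, then all prime factors of $n=2^\nu-1$ exceed $\nu$, and there are at most $\nu/\log_2\nu$ of them. Thus $\phi(n)/n\to1$, and the last inequality holds for a positive proportion of the characters of order $n$. The variance of $\norm{g_n}_{2q}^{2q}/s^q$ is at least the mean of $\abs{D(\chi)}^2$ over all characters of order $n$, which proves the theorem.
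\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson and S. Sperber, \emph{Newton polyhedra and the degree of the $L$-function associated to an exponential sum}, Invent. Math. \textbf{88} (1987), 555--569.

\bibitem{ALY} I. Alrod, S. Litsyn, and A. Yudin, \emph{On the peak-to-average power ratio of M-sequences}, Finite Fields Appl. \textbf{12} (2006), 139--150.

\bibitem{BBD} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BKS} J. W. Bober, O. Klurman, and B. Shala, \emph{Distribution of mixed character sums and extremal problems for Littlewood polynomials}, arXiv:2510.06161.

\bibitem{Bor} P. Borwein, \emph{Computational excursions in analysis and number theory}, Springer, 2002.

\bibitem{CGPS} B. Conrey, A. Granville, B. Poonen, and K. Soundararajan, \emph{Zeros of Fekete polynomials}, Ann. Inst. Fourier \textbf{50} (2000), 865--889.

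\bibitem{CS} C. Corrales-Rodrig\'a\~nez and R. Schoof, \emph{The support problem and its elliptic analogue}, J. Number Theory \textbf{64} (1997), 276--290.

\bibitem{DE} H. Davenport and P. Erd\H{o}s, \emph{The distribution of quadratic and higher residues}, Publ. Math. Debrecen \textbf{2} (1952), 252--265.

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{Fu} L. Fu, \emph{$\ell$-adic GKZ hypergeometric sheaves and exponential sums}, Adv. Math. \textbf{298} (2016), 51--88.

\bibitem{GS} Ch. G\"unther and K.-U. Schmidt, \emph{$L^q$ norms of Fekete and related polynomials}, Canad. J. Math. \textbf{69} (2017), 807--825; arXiv:1602.01750.

\bibitem{Hal} G. Hal\'asz, \emph{On a result of Salem and Zygmund concerning random polynomials}, Studia Sci. Math. Hungar. \textbf{8} (1973), 369--377.

\bibitem{HJ} T. H{\o}holdt and H. E. Jensen, \emph{Determination of the merit factor of Legendre sequences}, IEEE Trans. Inform. Theory \textbf{34} (1988), 161--164.

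\bibitem{Igg} A. Iggidr, \emph{The distribution of large values of mixed character sums}, arXiv:2603.12159.

\bibitem{JJH} J. M. Jensen, H. E. Jensen, and T. H{\o}holdt, \emph{The merit factor of binary sequences related to difference sets}, IEEE Trans. Inform. Theory \textbf{37} (1991), 617--626.

\bibitem{Kas} Y. Kasugai, \emph{A square-root bound for the peak sidelobe level of binary sequences}, arXiv:2612.28471.

\bibitem{Kat90} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.

\bibitem{Kat12} N. M. Katz, \emph{Convolution and equidistribution}, Ann. of Math. Stud. 180, Princeton University Press, 2012.

\bibitem{KLM} O. Klurman, Y. Lamzouri, and M. Munsch, \emph{$L_q$ norms and Mahler measure of Fekete polynomials}, arXiv:2306.07156.

\bibitem{Mon} H. L. Montgomery, \emph{An exponential polynomial formed with the Legendre symbol}, Acta Arith. \textbf{37} (1980), 375--380.

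\bibitem{Mos} M. J. Mossinghoff, \emph{Mahler's problem and Turyn polynomials}, arXiv:2405.08281.

\bibitem{RL} A. Rojas-Le\'on, \emph{Equidistribution and independence of Gauss sums}, arXiv:2207.12439.

\bibitem{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\end{thebibliography}

\end{document}
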